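\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\J}{\mathcal J}
\newcommand{\CC}{\mathcal C}
\newcommand{\ov}{\overline}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\numberwithin{equation}{section}

\title[Supercritical holes by counting digits]
{Supercritical holes for the doubling map by counting digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
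An interval is a supercritical hole for the doubling map if no non-zero
orbit avoids any enlargement of it, while the orbits avoiding any shrinking
of it form a set of positive Hausdorff dimension. These holes were
classified by Sidorov. We give a short self-contained proof of his
classification. It compares the number of 1s among the first $n$ binary
digits of a point with $n\ga$, and needs neither renormalization nor the
structure theory of Sturmian words.
\end{abstract}

\maketitle

\section{Introduction and first results}

Let $X=[0,1)$ and $Tx=2x\bmod 1$. By a {\em hole} we mean a non-empty open
connected subset $H$ of $X$. The basic problem about such an open dynamical
system is to determine how large the survivor set
\[
\J(H)=\{x\in X : T^kx\notin H\ \text{for all}\ k\ge0\}
\]
is. We record a hole by its endpoints\footnote{The sets $[0,b)$ are holes
too. Everything we say about $(0,b)$ applies to $[0,b)$ without change.
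Closures of holes are taken in $X$.} and write $\J(a,b)$ for
$\J((a,b)\cap X)$.

As a hole shrinks, it passes two thresholds. At the first, a point other
than the fixed point $0$ begins to survive; at the second, the dimension of
the survivor set becomes positive. For the holes $(a,1-a)$ these are
$a=1/3$ and $a\approx0.412454$, the Thue--Morse constant (see
\cite[Section~1]{S}). Sidorov singled out the holes at which the two
thresholds coincide.

\begin{Def}[\cite{S}]\label{def:super}
A hole $H_0$ is {\em supercritical} if
\begin{enumerate}
\item $\J(H)\subset\{0\}$ for every hole $H\supset\ov{H_0}$;
\item $\dim_H\J(H)>0$ for every hole $H$ with $\ov H\subset H_0$.
\end{enumerate}
\end{Def}

The main theorem of \cite{S} lists all such holes. We prove it, in both
directions, as Theorem~\ref{thm:complete}.

The original proof uses an induction over Farey fractions based on
\cite{HS}, the minimality and the extremal sequences of Sturmian systems,
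the ordering of cyclic permutations of standard words, and an analysis of
$T^q$ for each rational $p/q$. The list can also be extracted from the more
general descriptions of the two thresholds by Labarca and Moreira
\cite{LM}, Glendinning and Sidorov \cite{GS}, and Komornik, Steiner and Zou
\cite[Theorem~2.5]{KSZ}. The last of these is the simplest we know, and is
phrased in terms of arbitrary products of three substitutions.

Our proof does not determine the thresholds separately. It consists of
three short counting arguments (Lemmas~\ref{lem:large}, \ref{lem:empty} and
\ref{lem:finite}), none of which distinguishes rational from irrational
parameters. Continued fractions serve only to translate the answer into the
notation of \cite{S}.

The ingredients have a history. The staircase $f$ below and its relation to
orbits confined to a semicircle go back to Veerman \cite{V1,V2} and to
Bullett and Sentenac \cite{BS}; see \cite{AG} for a survey.
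Lemmas~\ref{lem:large} and \ref{lem:empty} are elementary forms of two
principles for Lorenz-like maps: the rotation interval can be read off the
kneading sequences \cite{AM}, and a non-degenerate rotation interval forces
positive entropy \cite{ALMT}. Lemma~\ref{lem:finite} is a variant of a
result of Bugeaud and Dubickas \cite{BD}, proved by word counting in the
manner of Morse and Hedlund \cite{MH}. Lemmas~\ref{lem:window} and
\ref{lem:words} are classical. Our contribution is the direct route from
these ideas to the classification; no result of the papers cited is
assumed.

\medskip

We begin by trading the avoidance of one interval for confinement to
another. For real $u,v$ put
\[
K(u,v)=\{x\in X : u\le T^kx\le v\ \text{for all}\ k\ge0\}.
\]
For $w\in\{0,1\}^\BN$ let $\pi(w)=\sum_{n\ge1}w_n2^{-n}$. The {\em
expansion} of $x\in X$ is the unique $w$ with $\pi(w)=x$ which does not end
in $1^\infty$. The map $T$ deletes the first digit of the expansion.

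\begin{lemma}\label{lem:window}
For all $a<b$ we have $K(2b-1,2a)\subset\J(a,b)$. If $a<1/2<b$, then every
non-zero $x\in\J(a,b)$ has an iterate in $K(2b-1,2a)$.
\end{lemma}

\begin{proof}
If $a<y<b$, then either $Ty=2y>2a$ or $Ty=2y-1<2b-1$. This gives the
inclusion.

In the second claim, each point $y$ of the orbit of $x$ satisfies either
$y\le a$, and then $y\le Ty\le2a$, or $y\ge b$, and then $2b-1\le Ty\le y$.
Thus the orbit stays $\le2a$ once the first case has occurred, and stays
$\ge2b-1$ once the second has. Both cases occur, since the expansion of $x$
contains both digits.
\end{proof}

Our main tool is the identity
\begin{equation}\label{eq:sum}
\pi(w)=\sum_{n=1}^\infty\frac{w_1+\dots+w_n}{2^{n+1}},
\end{equation}
obtained by changing the order of summation. It suggests comparing points
of $X$ with the numbers
\[
f(\ga)=\sum_{n=1}^\infty\frac{\lfloor n\ga\rfloor}{2^{n+1}},\qquad
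g(\ga)=\sum_{n=1}^\infty\frac{\lceil n\ga\rceil}{2^{n+1}}
\qquad(0<\ga<1).
\]
Both functions are non-decreasing, with values in $(0,1)$. The series
converge uniformly, so one-sided limits may be taken term by term. Hence
$f$ and $g$ are continuous at every irrational,
\begin{equation}\label{eq:fg}
f(\ga)=f(\ga+),\qquad g(\ga)=f(\ga-)+\tfrac12,
\end{equation}
and
\begin{equation}\label{eq:ends}
f(0+)=0,\qquad f(1-)=g(0+)=\tfrac12.
\end{equation}

\begin{lemma}\label{lem:large}
Let $0<\ga\le\ga'<1$. The set $K(f(\ga),g(\ga'))$ is non-empty, and it has
positive Hausdorff dimension if $\ga<\ga'$.
\end{lemma}

\begin{proof}
Take any sequence $0=\theta_0,\theta_1,\theta_2,\dots$ whose steps
$\theta_k-\theta_{k-1}$ lie in $[\ga,\ga']$, and put
$w_k=\lfloor\theta_k\rfloor-\lfloor\theta_{k-1}\rfloor\in\{0,1\}$. For all
$k\ge0$ and $n\ge1$,
\[
\lfloor n\ga\rfloor\le w_{k+1}+\dots+w_{k+n}
=\lfloor\theta_{k+n}\rfloor-\lfloor\theta_k\rfloor\le\lceil n\ga'\rceil .
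\]
In particular, $w$ does not end in $1^\infty$. Applying \eqref{eq:sum} to
each tail of $w$, we get $\pi(w)\in K(f(\ga),g(\ga'))$.

If $\ga<\ga'$, choose $m,N\in\BN$ with $\ga\le m/N<(m+1)/N\le\ga'$. Take the
steps in runs of $N$ equal ones, choosing the size $m/N$ or $(m+1)/N$
freely for each run. Every run starts at an integer, so it produces one of
two fixed words of length $N$, with $m$ and $m+1$ ones respectively. Hence
$K(f(\ga),g(\ga'))$ contains all numbers written with two given digits in
base $2^N$. These form a self-similar Cantor set of dimension $1/N$.
\end{proof}

\begin{cor}\label{cor:test}
If $2b-1<f(\ga)$ and $g(\ga)<2a$ for some $\ga\in(0,1)$, then the hole
$(a,b)$ is not supercritical.
\end{cor}

\begin{proof}
For small $\e>0$, Lemma~\ref{lem:window} gives
$K(f(\ga),g(\ga))\subset\J(a-\e,b+\e)$. The former set is non-empty and
does not contain $0$, so condition~(i) fails.
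\end{proof}

This is enough to deal with the holes which miss the point $1/2$.

\begin{prop}\label{prop:side}
A hole not containing $1/2$ is supercritical if and only if it is
$(\al,1/2)$ or $(1/2,1-\al)$ with $\al\in[0,1/4]$.
\end{prop}

\begin{proof}
Consider a hole $(a,b)$ with $b\le1/2$. By Lemma~\ref{lem:large} and
\eqref{eq:ends}, $K(u,1)$ has positive dimension for each $u<1/2$. So does
$\J(H)$, therefore, whenever $\ov H\subset[0,1/2)$. Thus (ii) always holds,
and (i) fails if $b<1/2$.

Let $b=1/2$. If $a>1/4$, then Corollary~\ref{cor:test} applies with $\ga$
close to $0$. If $a\le1/4$, then (i) holds, because the orbit of every
$x\ne0$ meets $[1/4,1/2]$: the expansion of $x$ either contains $01$ or
ends in $10^\infty$.

For $a\ge1/2$ argue in the same way, using the sets $K(0,v)$ with $v>1/2$,
a value of $\ga$ close to $1$, and the fact that the expansion of every
$x\ne0$ contains $10$.
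\end{proof}

In Section~\ref{sec:sturm} we exhibit a family of supercritical holes of
length $1/4$. In Section~\ref{sec:complete} we show that there are no
others and write out the list.

\section{Sturmian holes and their limits}\label{sec:sturm}

The next lemma is the counterpart of Lemma~\ref{lem:large}.

\begin{lemma}\label{lem:empty}
If $f(\ga)<u$ and $v<g(\ga)$ for some $\ga\in(0,1)$, then
$K(u,v)=\varnothing$.
\end{lemma}

\begin{proof}
Choose $N$ so that $\de=\sum_{n>N}n2^{-n-1}$ is smaller than both
$u-f(\ga)$ and $g(\ga)-v$. Suppose that $x\in K(u,v)$, and let $w$ be its
expansion.

If $w_1+\dots+w_n\le n\ga$ for all $n\le N$, then \eqref{eq:sum} gives
$x\le f(\ga)+\de<u$, which is false. So $w$ begins with a word of length at
most $N$ in which the proportion of 1s exceeds $\ga$. Since $K(u,v)$ is
mapped into itself by $T$, we may delete this word and repeat. Thus $w$ is
a concatenation of such words. There are only finitely many of them, whence
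\[
\liminf_{n\to\infty}\frac{w_1+\dots+w_n}n>\ga.
\]

Likewise, if $w_1+\dots+w_n\ge n\ga$ for all $n\le N$, then
$x\ge g(\ga)-\de>v$, which is false. So $w$ is also a concatenation of
words of length at most $N$ in which the proportion of 1s is less than
$\ga$. Hence the upper limit of the same averages is less than $\ga$, a
contradiction.
\end{proof}

Put
\[
\CC=\ov{\{f(\ga):\ga\in(0,1)\setminus\BQ\}}\subset[0,\tfrac12],
\qquad
H(t)=\Bigl(\frac14+\frac t2,\ \frac12+\frac t2\Bigr).
\]
As $f$ is monotone, $\CC$ is the set of all one-sided limits of $f$. The
hole $H(t)=(a,b)$ is the one for which $[2b-1,2a]=[t,t+\frac12]$.

\begin{thm}\label{thm:sturm}
The hole $H(t)$ is supercritical for every $t\in\CC$.
\end{thm}

\begin{proof}
Write $H(t)=(a,b)$ and let $0<\e<1/8$. It suffices to check (i) for
$(a-\e,b+\e)$ and (ii) for $(a+\e,b-\e)$. By the definition of $\CC$ and
\eqref{eq:fg}, there is an irrational $\ga$ with
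\[
|f(\ga)-t|=|g(\ga)-(t+\tfrac12)|<2\e.
\]

\smallskip\noindent
(i) Lemma~\ref{lem:empty} shows that $K(t+2\e,t+\frac12-2\e)$ is empty. As
$a-\e<1/2<b+\e$, Lemma~\ref{lem:window} gives $\J(a-\e,b+\e)\subset\{0\}$.

\smallskip\noindent
(ii) Since $g$ is continuous at $\ga$, some $\ga'\in(\ga,1)$ satisfies
$g(\ga')<t+\frac12+2\e$. By Lemma~\ref{lem:window},
\[
\J(a+\e,b-\e)\supset K(t-2\e,t+\tfrac12+2\e)\supset K(f(\ga),g(\ga')),
\]
and the last set has positive dimension by Lemma~\ref{lem:large}.
\end{proof}

We now match these holes with those of \cite{S}. A finite or infinite
sequence $d_1,d_2,\dots$ of positive integers defines the {\em standard
words}
\[
s_{-1}=1,\qquad s_0=0,\qquad s_k=s_{k-1}^{d_k}s_{k-2}\quad(k\ge1).
\]
Write $[c_1,c_2,\dots]=1/(c_1+1/(c_2+\cdots))$. Every irrational
$\ga\in(0,1/2)$ has the form $[d_1+1,d_2,d_3,\dots]$, and its {\em
characteristic word} $s_\infty(\ga)$ is the infinite word which has all the
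$s_k$, $k\ge0$, as prefixes. The following is a classical formula (see
\cite[Chapter~2]{Loth}); we include the usual proof.

\begin{lemma}\label{lem:words}
For every irrational $\ga\in(0,1/2)$ we have $f(\ga)=\pi(0s_\infty(\ga))$.
\end{lemma}

\begin{proof}
For an irrational $\xi\in(0,1)$ let $c(\xi)$ be the word whose $n$th letter
is $\lfloor(n+1)\xi\rfloor-\lfloor n\xi\rfloor$, $n\ge1$. By
\eqref{eq:sum}, $f(\ga)=\pi(0c(\ga))$, so we must show that $c(\ga)$ begins
with each $s_k$.

The $m$th 1 of $c(\xi)$ is in position $\lfloor m/\xi\rfloor$, and
$c(1-\xi)$ is $c(\xi)$ with the letters exchanged. The numbers
$\ga_k=[d_{k+1}+1,d_{k+2},\dots]$ satisfy $\ga_0=\ga$ and
$1/\ga_{k-1}=d_k+1/(1-\ga_k)$. Hence $c(\ga_{k-1})$ arises from
$c(1-\ga_k)$ by inserting $0^{d_k}$ before each 1. In other words,
$c(\ga_{k-1})=\tau_k(c(\ga_k))$, where $\tau_k$ replaces $0$ by $0^{d_k}1$
and $1$ by $0$. By induction, $\tau_1\cdots\tau_k$ takes $0$ to $s_k$ and
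$1$ to $s_{k-1}$. As $\ga_k<1/2$, the word $c(\ga_k)$ begins with $0$, and
so $c(\ga)$ begins with $s_k$.
\end{proof}

Thus $H(f(\ga))=\bigl(\pi(01s_\infty(\ga)),\pi(10s_\infty(\ga))\bigr)$,
which is the {\em Sturmian hole} of~\cite{S}.

\section{The full list of supercritical holes}\label{sec:complete}

One more count rules out the holes which are too long.

\begin{lemma}\label{lem:finite}
If $v-u<1/2$, then $K(u,v)$ is finite.
\end{lemma}

\begin{proof}
Let $W_n$ be the set of prefixes of length $n$ of the expansions of points
of $K(u,v)$. Deleting the first letter maps $W_{n+1}$ to $W_n$. If $z$ is a
word of length $n$, then two points whose expansions begin with $0z$ and
$1z$ are at least $1/2-2^{-n-1}$ apart. For large $n$ this exceeds $v-u$,
so the map is injective. Hence $|W_n|$ is bounded. Any finitely many
distinct points have distinct prefixes of some length, so the same bound
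holds for $|K(u,v)|$.
\end{proof}

\begin{prop}\label{prop:converse}
Every supercritical hole containing $1/2$ is $H(t)$ for some $t\in\CC$.
\end{prop}

\begin{proof}
Let $(a,b)$ be such a hole, and put $u=2b-1>0$ and $v=2a<1$. If $v-u<1/2$,
then $K(u-2\e,v+2\e)$ is finite for small $\e>0$. By
Lemma~\ref{lem:window}, $\J(a+\e,b-\e)$ is then at most countable, contrary
to~(ii).

So $v-u\ge1/2$. Let $[t,t+\frac12]\subset[u,v]$ have the same midpoint as
$[u,v]$. Then $0<t<1/2$, so by \eqref{eq:ends} and monotonicity there is
$\ga\in(0,1)$ with $f(\ga-)\le t\le f(\ga+)$. By \eqref{eq:fg},
\[
u\le t\le f(\ga),\qquad g(\ga)\le t+\tfrac12\le v.
\]
If $v-u>1/2$, then the first and last of these four inequalities are
strict. If $t\notin\CC$, then the middle two are strict. In either case
$u<f(\ga)$ and $g(\ga)<v$, contradicting Corollary~\ref{cor:test}. Hence
$[u,v]=[t,t+\frac12]$ and $t\in\CC$.
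\end{proof}

All supercritical holes have now been found, and it remains to write them
in Sidorov's form.

\begin{thm}[Sidorov \cite{S}]\label{thm:complete}
A hole is supercritical for the doubling map if and only if it is of one of
the following two kinds:
\begin{enumerate}
\item[(1)] $(\al,1/2)$ or $(1/2,1-\al)$ with $\al\in[0,1/4]$;
\item[(2)] $(\al,\al+1/4)$ or $(3/4-\al,1-\al)$, where
  \begin{itemize}
  \item $\al=1/3$; or
  \item $\al=\pi(01s_\infty(\ga))$ for an irrational $\ga\in(0,1/2)$; or
  \item $\al=\pi(01(s_n)^\infty)$ or
  $\al=\pi(01(s_{n-1}^{a_n-1}s_{n-2}s_{n-1})^\infty)$, the $s_k$ being the
  standard words of a tuple $(a_1,\dots,a_n)\in\BN^n$ with $a_n\ge2$.
  \end{itemize}
\end{enumerate}
In the last case the expansion of $\al$ is eventually periodic with least
period $q$, where $p/q=[a_1+1,a_2,\dots,a_n]$ in lowest terms.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:side} and \ref{prop:converse} and
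Theorem~\ref{thm:sturm}, the supercritical holes are exactly those in (1)
together with the $H(t)$, $t\in\CC$.

For irrational $\ga$ we have
$\lfloor n(1-\ga)\rfloor=n-1-\lfloor n\ga\rfloor$, whence
$f(1-\ga)=\frac12-f(\ga)$. So $\CC$ consists of the numbers $t$ and
$\frac12-t$, where $t$ is one of
\[
f(0+),\qquad f(\ga),\qquad f(\tfrac12-),\qquad f(r-),\qquad f(r+),
\]
with $\ga\in(0,1/2)$ irrational and $r\in(0,1/2)$ rational. If $t=\pi(0w)$
and $\al=\pi(01w)$, then
\[
H(t)=(\al,\al+\tfrac14),\qquad H(\tfrac12-t)=(\tfrac34-\al,1-\al).
\]
The value $f(0+)=0$ gives two holes which already appear in (1). By
Lemma~\ref{lem:words}, the values $f(\ga)$ give the second item of~(2).

To find the other values, let $r=[d_1+1,d_2,\dots,d_k]$. As $N\to\infty$,
the irrationals $[d_1+1,d_2,\dots,d_k,N,1,1,\dots]$ tend to $r$, from below
if $k$ is odd and from above if $k$ is even. Their characteristic words
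begin with $s_k^N$. By Lemma~\ref{lem:words},
\[
\pi(0(s_k)^\infty)=
\begin{cases}
f(r-), & k\ \text{odd},\\
f(r+), & k\ \text{even}.
\end{cases}
\]
For $k=1$ and $d_1=1$ this reads $f(\frac12-)=\pi(0(01)^\infty)$, which
gives $\al=1/3$. The rationals $r\in(0,1/2)$ are precisely the numbers
$[a_1+1,a_2,\dots,a_n]$ with $a_n\ge2$, and each arises from both of the
tuples
\[
(a_1,\dots,a_n)\quad\text{and}\quad(a_1,\dots,a_{n-1},a_n-1,1).
\]
Their lengths have opposite parity, and their last standard words are $s_n$
and $s_{n-1}^{a_n-1}s_{n-2}s_{n-1}$. So the values $f(r-)$ and $f(r+)$ give
the third item of~(2).

Finally, the number of 1s in $s_k$ and the length of $s_k$ have the same
values at $k=0,1$, and obey the same recurrence, as the numerator and
denominator of the $k$th convergent. Hence both words above have length $q$
and contain $p$ ones. As $\gcd(p,q)=1$, neither is a power of a shorter
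word.
\end{proof}

\begin{example}
For $r=1/3$ we get $f(r-)=\pi(0(001)^\infty)=1/14$ and
$f(r+)=\pi(0(010)^\infty)=1/7$. The corresponding supercritical holes are
$\bigl(\frac27,\frac{15}{28}\bigr)$ and $\bigl(\frac9{28},\frac47\bigr)$.
\end{example}

\begin{rmk}
It is also shown in \cite{S} that the numbers $\al$ in (2) form a set of
zero Hausdorff dimension. This too can be read off the series for $f$. The
fractions with denominator at most $N$ cut $(0,1)$ into at most $N^2$ open
intervals, and on each of them the first $N$ terms of the series are
constant. Hence $\CC$ is covered by $N^2$ closed intervals of length
$\sum_{n>N}n2^{-n-1}=(N+2)2^{-N-1}$.
\end{rmk}

\end{document}
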